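\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\dive}{\operatorname{div}_\gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\barf}{\overline F}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{\Large Multiphase perimeters and their approximation in the Wiener space}
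\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the $\Gamma$-limit of the vector-valued Allen-Cahn functionals in the weak $L^2$-topology of an infinite dimensional Wiener space, for every continuous potential with finitely many wells and every smooth potential with compact zero set. The limit is the least weighted perimeter of a lifting to the product of the space with itself. For affinely independent wells, it is an integral functional exactly when the surface tensions are the distances between points of a line.
\end{abstract}

\section{Introduction}

\noindent In the Euclidean space, Allen-Cahn energies converge to interfacial energies for a very large class of potentials. The scalar theorem of Modica and Mortola \cite{MM,modica} was extended to vector-valued maps by Fonseca and Tartar \cite{FT} and Baldo \cite{baldo}, and more general zero sets were treated by Ambrosio \cite{ambrosio}. These results rest on the compactness of bounded sequences in $BV$, which is lost on an infinite dimensional Wiener space $(X,\gamma)$.

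\noindent Goldman and Novaga \cite{GN} found that this loss changes the limit. They considered
\begin{equation}\label{Feps}
F_\eps(u)=\int_X\left(\frac\eps2|\nabla u|^2+\frac{W(u)}{\eps}\right)d\gamma ,
\end{equation}
where $\nabla$ is the gradient along the Cameron-Martin space, $u$ is scalar, and $W$ is a $C^1$ coercive potential vanishing only at $0$ and $1$. Their main theorem \cite[Th. 5.3]{GN} identifies the $\Gamma$-limit in the weak $L^2$-topology as $\int_0^1\sqrt{2W}$ times Bobkov's functional \cite{bobkov},
\begin{equation}\label{bob}
\cB(u)=\int_X\sqrt{\cU(u)^2+|\nabla u|^2}\,d\gamma+|D^s_\gamma u|(X),\qquad 0\le u\le1,
\end{equation}
where $\cU$ is the Gaussian isoperimetric profile. Later works deal with convex integrands \cite{CGN} and with nonlocal approximations of the Gaussian perimeter in finite dimensions \cite{DL,CCLP}; see also the survey \cite{MNP}. We know of no result for systems. The proof in \cite{GN} uses the coarea formula and the Ehrhard symmetrization, and neither is available for general partitions.

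\noindent In this paper we treat maps $u:X\to\R^k$. Let $W:\R^k\to[0,+\infty)$ be continuous, with compact nonempty zero set $Z$, and let
\begin{equation}\label{dist}
d(a,b)=\inf\left\{\int_0^1\sqrt{2W(\eta)}\,|\eta'|\,dt\;:\;\eta\text{ Lipschitz},\ \eta(0)=a,\ \eta(1)=b\right\}.
\end{equation}
A map $w$ with values in $Z$ has a weighted perimeter $P_d(w)$, in which an interface between the values $a$ and $b$ costs $d(a,b)$ per unit of Gaussian area. Our main result (Theorem \ref{main}) is that $F_\eps$ $\Gamma$-converges, for the weak convergence in $L^2$, to
\begin{equation}\label{limit}
\barf(u)=\min\left\{P_d(w)\;:\;w:X\times X\to Z,\quad \int_X w(\cdot,y)\,d\gamma(y)=u\right\}.
\end{equation}
The lower bound needs no further assumption. The upper bound needs the Sard-type condition
\begin{equation}\tag{S}\label{S}
\text{for every $a\in Z$, the set $\{d(a,b):b\in Z\}$ is Lebesgue negligible.}
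\end{equation}
It holds whenever $Z$ is at most countable, or $W$ is smooth, or $k=1$. It cannot be dropped (Remark \ref{koch}), and we do not identify the limit when it fails.

\noindent For two wells \eqref{limit} reduces to \eqref{bob}, so one would like to have a multiphase Bobkov functional in place of \eqref{limit}. We determine when it exists. For affinely independent wells, $\barf$ is an integral functional if and only if $(Z,d)$ is isometric to a subset of $\R$ (Proposition \ref{line} and Theorem \ref{local}). In particular, the limit is nonlocal for three such wells with equal surface tensions. Moreover, the minimizers in \eqref{limit} may have to use infinitely many of the variables $y$, even when $u$ depends on two coordinates (Remark \ref{infinite}).

\noindent The main tool is a substitute for the compact embedding of $BV$ (Theorem \ref{compact}). A bounded sequence with bounded variation on $X$ has a subsequence converging in law, jointly with $x$, to a function on $X\times X$, and the variation is lower semicontinuous along it. We start from the fact that Gaussian polynomials of bounded degree decompose into polynomials of almost independent, almost Gaussian ones. This is known: see Kane \cite{kane} and De and Servedio \cite{DS} for quantitative decompositions, Herry, Malicet and Poly \cite{HMP} and Assaad \cite{assaad} for limits in law, and Jones \cite{jones} for an approach by ultraproducts. We include a short proof of the version we use. What we add is the passage to $BV$ functions and the inequality for their variation.

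\noindent Section \ref{prelim} introduces the weighted perimeter. Section \ref{seccomp} contains the compactness theorem. In Section \ref{secrelax} we show that $\barf$ is the relaxation of $P_d$ and study its locality. The $\Gamma$-convergence result is proved in Section \ref{secgamma}.

\section{Wiener space and weighted perimeters}\label{prelim}

\noindent We refer to \cite{boga,nualart} for Gaussian analysis and to \cite{AFP,AMMP} for $BV$ functions. After the choice of an orthonormal basis of the Cameron-Martin space $H$, we may take $X=\R^\N$ and $H=\ell^2$. We write $\gamma$ for the standard Gaussian measure in any finite or countable set of variables, and $g$ for its density in finite dimensions. Up to a relabelling of the coordinates, $X\times X$ is the same space as $X$. We denote by $\E_m$ the average over $x_{m+1},x_{m+2},\dots$, and for $w=w(x,y)$ on $X\times X$ we let $\E_yw=\int_Xw(\cdot,y)\,d\gamma(y)$.

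\noindent A test field is a map $\Phi:X\to H$ with finitely many nonzero components, each of which is a $C^1_b$ function of finitely many coordinates. Its divergence is $\dive\Phi=\sum_j(\partial_j\Phi_j-x_j\Phi_j)$. We let $L=\dive\nabla$ be the generator of the Ornstein-Uhlenbeck semigroup $T_t$.

\noindent Let $f=(f^l)_l$ be an at most countable, uniformly bounded family of measurable functions. We set
\[
V(f)=\sup\left\{\sum_l\int f^l\dive\Phi^l\,d\gamma\;:\;\sum_l|\Phi^l|\le1\right\},
\]
where the $\Phi^l$ are test fields, finitely many of them nonzero. For a single characteristic function, $V(\chi_E)$ is the Gaussian perimeter $P_\gamma(E)$. Adding variables on which $f$ does not depend leaves $V(f)$ unchanged, as one sees by averaging the test fields. In $\R^m$, if $V(f)$ is finite then each $f^l$ is in $BV_{loc}$ and $V(f)=\int g\,d\mu$, where $\mu$ is the least upper bound of the measures $|Df^l|$.

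\begin{lem}\label{basic}
The functional $V$ has the following properties.
\begin{itemize}
\item[(i)] It is lower semicontinuous for the weak $L^2_\gamma$-convergence of the components. If all the $f^l$ are in $H^1_\gamma$, then $V(f)=\int\sup_l|\nabla f^l|\,d\gamma$.
\item[(ii)] For $t>0$ we have $V(T_tf)\le V(f)$ and
\[
|\nabla T_tf^l|\le \frac{\|f^l\|_\infty}{\sqrt{2t}},\qquad \|T_tf^l-f^l\|_{L^1_\gamma}\le\sqrt{2t}\,V(f).
\]
\item[(iii)] Let $f(\cdot,z)$ be the function on $\R^m$ obtained by freezing the variables $z=(x_{m+1},x_{m+2},\dots)$. Then $\int V(f(\cdot,z))\,d\gamma(z)$ is at most $V(f)$, and tends to $V(f)$ as $m\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Property (i) follows from the definition, an integration by parts, and the density of test fields among the measurable fields satisfying the convex constraint.

The first inequality in (ii) comes from $T_t\dive\Phi=e^{-t}\dive T_t\Phi$, and the second from Mehler's formula. If $f^l\in H^1_\gamma$ and $|\varphi|\le1$, then
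\[
\int\varphi\,(T_tf^l-f^l)\,d\gamma=-\int_0^t\!\int\nabla f^l\cdot\nabla T_s\varphi\,d\gamma\,ds\le\sqrt{2t}\,V(f).
\]
In general we apply this to $T_\tau f$ and let $\tau\to0$.

The inequality in (iii) holds for $T_tf$ by (i). It passes to $f$ by (ii), lower semicontinuity and Fatou's lemma, along a sequence $t\to0$ for which almost all slices converge. Finally, a given family of test fields is admissible for all the slices once $m$ is large, which gives the convergence.
\end{proof}

\begin{defin}
Let $Z\subset\R^k$ be compact and nonempty, and let $d$ be a continuous pseudo-distance on $Z$. Choose a dense family $(a_l)$ in $Z$, at most countable, and let $\phi_l=d(a_l,\cdot)$, $\phi=(\phi_l)_l$. The weighted perimeter of a measurable map $w$ with values in $Z$ is
\[
P_d(w)=V(\phi(w)).
\]
In $\R^m$ we denote by $\mu_w$ the least upper bound of the measures $|D\phi_l(w)|$.
\end{defin}

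\noindent This is the Gaussian version of the metric total variation of \cite{ambrosio}. By uniform approximation it does not depend on $(a_l)$. Notice that $d(a,b)=\sup_l|\phi_l(a)-\phi_l(b)|$. Hence, if $w$ takes finitely many values $b_i$ on sets $E_i\subset\R^m$ of locally finite perimeter, the structure theorem for partitions \cite[Th. 4.17]{AFP} gives
\begin{equation}\label{interface}
\mu_w(B)=\sum_{i<j}d(b_i,b_j)\,\cH^{m-1}(B\cap\partial^*E_i\cap\partial^*E_j).
\end{equation}
For finitely many phases, $P_d$ is therefore the energy of \cite{baldo}, and it can be expressed through Gaussian perimeters.

\begin{prop}\label{partition}
Let $Z=\{a_1,\dots,a_q\}$, let $d$ be a distance, and let $w:X\to Z$. Then $P_d(w)$ is finite if and only if all the sets $E_i=\{w=a_i\}$ have finite perimeter, and in that case
\[
P_d(w)=\sum_{i<j}d(a_i,a_j)\,\frac{P_\gamma(E_i)+P_\gamma(E_j)-P_\gamma(E_i\cup E_j)}2 .
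\]
\end{prop}

\begin{proof}
In $\R^m$, the coarea formula for $\phi_i(w)$ gives $\min_{j\ne i}d(a_i,a_j)\,P_\gamma(E_i)\le P_d(w)$, and the identity follows from \eqref{interface}. Both pass to $X$ by Lemma \ref{basic} (iii).
\end{proof}

\section{Compactness in the doubled space}\label{seccomp}

Consider the sets $\{x_1^2+\dots+x_n^2<n\}$, whose perimeters are bounded. The variable which describes them is $(x_1^2+\dots+x_n^2-n)/\sqrt{2n}$. It is not linear, but it is asymptotically Gaussian and the norm of its gradient is asymptotically constant. We show that variables of this kind describe every sequence with bounded variation.

\noindent Let $\cC_p=\ker(L+p)$ be the Wiener chaos of order $p$. Its elements are the multiple integrals $I_p(A)$ of symmetric tensors $A\in H^{\otimes p}$, and $\|I_p(A)\|^2_{L^2_\gamma}=p!\,|A|^2$. The product formula \cite[Prop. 1.1.3]{nualart} reads
\begin{equation}\label{product}
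I_p(A)I_s(B)=\sum_{r=0}^{\min(p,s)}r!\binom pr\binom sr I_{p+s-2r}(A\,\widetilde\otimes_rB),
\end{equation}
where $A\otimes_rB$ is the contraction of $r$ indices and the tilde denotes symmetrization.

\noindent Fix a free ultrafilter $\omega$ on $\N$. Let $\bL$ be the ultrapower of $L^2_\gamma(X)$, that is, the Hilbert space of bounded sequences $U=(U_n)_\omega$ with the scalar product $\langle U,G\rangle=\lim_\omega\int U_nG_n\,d\gamma$, modulo null vectors. The sequences in $\cC_p$ form a closed subspace $\bC_p$, and we let $\bA_p=\bC_0\oplus\dots\oplus\bC_p$. By hypercontractivity, the $L^2_\gamma$ and $L^4_\gamma$ norms are equivalent on each chaos. Termwise multiplication is thus a continuous bilinear map $\bA_p\times\bA_s\to\bA_{p+s}$.

\begin{defin}
For $p\ge1$, an element of $\bC_p$ is primitive if it is orthogonal to all the products $UG$ with $U\in\bC_r$, $G\in\bC_{p-r}$ and $1\le r\le p-1$. We denote by $\bK_p$ the closed subspace of these elements; in particular $\bK_1=\bC_1$.
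\end{defin}

\noindent The next two lemmas are a form of the known decomposition of Gaussian polynomials \cite{DS,HMP,assaad,jones}.

\begin{lem}\label{generate}
The products $G^1\cdots G^N$, with $N\ge0$, $G^j\in\bK_{p_j}$ and $\sum_jp_j\le p$, span a dense subspace of $\bA_p$.
\end{lem}

\begin{proof}
Let $\bB_p\subset\bA_p$ be their closed span. By continuity of the product, $\bB_r\bB_s\subset\bB_{r+s}$. We have $\bB_0=\bA_0$. Assume that $\bB_r=\bA_r$ for $r<p$, and let $U\in\bA_p$ be orthogonal to $\bB_p$. Then $U$ is orthogonal to $\bA_{p-1}$, so that $U\in\bC_p$. It is also orthogonal to $\bC_r\bC_{p-r}$ for $1\le r\le p-1$. Hence $U\in\bK_p\subset\bB_p$, and $U=0$.
\end{proof}

\begin{lem}\label{gradients}
Let $U\in\bK_p$ and $G\in\bC_s$, with $1\le s\le p$. Then
\[
\lim_\omega\big\|\nabla U_n\cdot\nabla G_n-p\,\langle U,G\rangle\big\|_{L^2_\gamma}=0 .
\]
\end{lem}

\begin{proof}
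Write $U_n=I_p(A_n)$ and $G_n=I_s(B_n)$. Since $2\nabla U_n\cdot\nabla G_n=(L+p+s)(U_nG_n)$, formula \eqref{product} gives
\begin{equation}\label{carre}
\nabla U_n\cdot\nabla G_n=\sum_{r=1}^{s}r\,r!\binom pr\binom sr I_{p+s-2r}(A_n\widetilde\otimes_rB_n).
\end{equation}
Let $1\le r\le p-1$, and let $\lambda_n$ be the norm of $A_n$ as an operator from $H^{\otimes r}$ to $H^{\otimes(p-r)}$. As $A_n$ is symmetric, there are symmetric tensors $\alpha_n\in H^{\otimes r}$ and $\beta_n\in H^{\otimes(p-r)}$, of norm at most one, such that
\[
\frac{\lambda_n}2\le A_n\cdot(\alpha_n\otimes\beta_n)=\frac1{p!}\int U_n\,I_r(\alpha_n)\,I_{p-r}(\beta_n)\,d\gamma .
\]
Since $U$ is primitive, $\lim_\omega\lambda_n=0$. Moreover $|A_n\otimes_rB_n|\le\lambda_n|B_n|$. Thus all the terms of \eqref{carre} vanish in the limit, except the one with $r=s=p$, which equals $p\int U_nG_n\,d\gamma$. If $s<p$ this term is absent and $\langle U,G\rangle=0$.
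\end{proof}

\noindent We can now prove the compactness theorem.

\begin{thm}\label{compact}
Let $\phi=(\phi_l)$ be an at most countable, uniformly bounded family of continuous functions on $\R^k$. Let $u_n$ be bounded in $L^2_\gamma(X,\R^k)$, with $M:=\varliminf_nV(\phi(u_n))<+\infty$. Then there exists $w\in L^2_\gamma(X\times X,\R^k)$ such that
\[
V(\phi(w))\le M
\]
and, along a subsequence, $(x,u_n(x))$ converges in law to $(x,w(x,y))$. In particular $u_n\wto\E_yw$ in $L^2_\gamma$ along this subsequence.
\end{thm}

\begin{proof}
Let $f_n=\phi(u_n)$. Passing to a subsequence, we may assume that $V(f_n)$ is bounded and tends to $M$. By tightness we may also assume that the laws of $(x,u_n)$ converge to a probability measure $\pi$ on $X\times\R^k$.

\smallskip
\noindent{\it Step 1. The new variables.} By Lemma \ref{basic} (ii) and the uniform bound on $\phi$,
\begin{equation}\label{quarter}
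\|f^l_n-T_tf^l_n\|_{L^2_\gamma}\le Ct^{1/4}
\end{equation}
for all $n$ and $l$. The projection of $T_tf_n^l$ on the chaoses of order larger than $p$ has norm at most $Ce^{-pt}$. Hence each $(f^l_n)_\omega$ lies in the closure of $\bigcup_p\bA_p$. By Lemma \ref{generate}, it is a limit of polynomials in primitive elements, and only countably many of these are involved. Take an orthonormal basis of their closed span in each $\bK_p$. For $p=1$, first add the constant sequences $(x_i)_\omega$ and include them in the basis.

We obtain a countable orthonormal family $G=(G^j)_{j\in J}$, with $G^j\in\bK_{p_j}$, which contains the coordinates $x_i$ and whose polynomials approximate every $(f_n^l)_\omega$. We can choose each $G^j_n\in\cC_{p_j}$ to be a polynomial in finitely many coordinates. By Lemma \ref{gradients},
\begin{equation}\label{ortho}
\lim_\omega\|\nabla G^i_n\cdot\nabla G^j_n-p_j\delta_{ij}\|_{L^2_\gamma}=0 .
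\end{equation}

\smallskip
\noindent{\it Step 2. The limit of $f_n$.} For a polynomial $\psi$ in finitely many variables, $LG_n^j=-p_jG_n^j$ and \eqref{ortho} give
\[
\lim_\omega\int G^j_n\,\psi(G_n)\,d\gamma=\lim_\omega\frac1{p_j}\sum_i\int\partial_i\psi(G_n)\,\nabla G_n^i\cdot\nabla G_n^j\,d\gamma=\lim_\omega\int\partial_j\psi(G_n)\,d\gamma .
\]
This recursion characterizes the moments of independent standard Gaussian variables. By the method of moments, $\lim_\omega\int\psi(G_n)\,d\gamma=\int_{\R^J}\psi\,d\gamma$ for every continuous cylindrical $\psi$ of polynomial growth. The map $\psi\mapsto(\psi(G_n))_\omega$ therefore extends to a linear isometry
\[
\Lambda:L^2_\gamma(\R^J)\to\bL .
\]
Its range is closed, so there are functions $f^l$ with $\Lambda f^l=(f^l_n)_\omega$.

Let $\psi$ be a bounded Lipschitz function of finitely many $x_i$ and $f^l$. Approximating the $f^l$ by polynomials, we find $\Lambda(\psi(x,f))=(\psi(x,f_n))_\omega$. Taking the scalar product with $1$, we see that
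\begin{equation}\label{samelaw}
\text{the law of $(x,f)$ is the image of $\pi$ under $(x,z)\mapsto(x,\phi(z))$.}
\end{equation}
In particular the family $f$ is uniformly bounded.

\smallskip
\noindent{\it Step 3. The inequality $V(f)\le M$.} Let $\Phi^l$ be finitely many test fields on $\R^J$ with $\sum_l|\Phi^l|\le1$. Let $J_0$ be a finite set containing all their variables and components, and define
\[
\Psi^l_n=\sum_{j\in J_0}\frac1{p_j}\,\Phi^l_j(G_n)\,\nabla G^j_n,\qquad
\rho_n=\sum_{i,j\in J_0}|\nabla G^i_n\cdot\nabla G^j_n-p_j\delta_{ij}| .
\]
We have
\[
\dive\Psi^l_n=\sum_{i,j}\frac1{p_j}\,\partial_i\Phi_j^l(G_n)\,\nabla G^i_n\cdot\nabla G^j_n-\sum_jG^j_n\,\Phi^l_j(G_n),
\]
so that $(\dive\Psi^l_n)_\omega=\Lambda(\dive\Phi^l)$ by \eqref{ortho}. Since $p_j\ge1$, we also have $|\Psi_n^l|^2\le(1+\rho_n)|\Phi^l(G_n)|^2$, whence $\sum_l|\Psi^l_n|\le1+\rho_n$. The error $\rho_n$ is small only in the mean, so we regularize $f_n$ before integrating by parts. By \eqref{quarter} and Lemma \ref{basic},
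\begin{align*}
\sum_l\int f^l_n\dive\Psi^l_n\,d\gamma
&\le\int(1+\rho_n)\sup_l|\nabla T_tf^l_n|\,d\gamma+Ct^{1/4}\\
&\le V(f_n)+Ct^{-1/2}\|\rho_n\|_{L^1_\gamma}+Ct^{1/4},
\end{align*}
with $C$ independent of $n$ and $t$. Taking the limit along $\omega$ and then letting $t\to0$, we get $\sum_l\int f^l\dive\Phi^l\,d\gamma\le M$.

\smallskip
\noindent{\it Step 4. The map $w$.} We identify the coordinates of $\R^J$ other than the $x_i$ with some of $y_2,y_3,\dots$, so that $f$ is defined on $X\times X$ and $y_1$ is independent of $(x,f)$. We use $y_1$ to sample $z$ from its conditional law under $\pi$ given $(x,\phi(z))$. Precisely, by \eqref{samelaw} and the transfer theorem \cite[Th. 6.10]{kallenberg}, there is a measurable function $w$ of $(x,f,y_1)$ such that $(x,f,w)$ has the law of $(x,\phi(z),z)$ under $\pi$. Then $\phi(w)=f$ almost everywhere, and $(x,w)$ has law $\pi$.

Finally, the $L^2_\gamma$ bound gives $w\in L^2_\gamma$ and the uniform integrability of $u_n$. Hence $\int\varphi\,u_n\,d\gamma\to\int\varphi\,\E_yw\,d\gamma$ for all bounded continuous $\varphi$ on $X$, and the weak convergence follows.
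\end{proof}

\section{Relaxation of the weighted perimeter}\label{secrelax}

Throughout this section $d$ is any continuous pseudo-distance on $Z$. For $u\in L^2_\gamma(X,\R^k)$ we let $F(u)=P_d(u)$ if $u\in Z$ almost everywhere, and $F(u)=+\infty$ otherwise.

\begin{defin}
A lifting of $u$ is a measurable map $w:X\times X\to Z$ with $\E_yw=u$. We let $\barf(u)\in[0,+\infty]$ be the infimum of $P_d(w)$ over the liftings of $u$.
\end{defin}

\noindent To return from $X\times X$ to $X$ we use the relabellings
\[
S_n(x)=\big((x_1,\dots,x_n,x_{n+2},x_{n+4},\dots),\,(x_{n+1},x_{n+3},\dots)\big).
\]
They preserve $\gamma$, $P_d$ and the energies \eqref{Feps}. Since $\E_m(w\circ S_n)=\E_m\E_yw$ for $n\ge m$,
\begin{equation}\label{shuffle}
\text{if $w_n$ is bounded in $L^2_\gamma$ and $\E_yw_n\to u$ in $L^2_\gamma$, then $w_n\circ S_n\wto u$.}
\end{equation}

\begin{thm}\label{relax}
The functional $\barf$ is the lower semicontinuous envelope of $F$ for the weak $L^2_\gamma$-topology. Whenever $\barf(u)$ is finite, the infimum defining it is attained.
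\end{thm}

\begin{proof}
The domain of $F$ lies in a ball, on which the weak topology is metrizable, so we can argue with sequences. Let $u_n\wto u$ with $\varliminf F(u_n)<+\infty$. We extend the $\phi_l$ continuously to $\R^k$, keeping their common bound, and apply Theorem \ref{compact}. Since $Z$ is closed, the limit $w$ is a lifting of $u$, and $P_d(w)\le\varliminf F(u_n)$.

Conversely, let $w_n$ be liftings of $u$ with $P_d(w_n)\to\barf(u)<+\infty$. By \eqref{shuffle}, $u_n=w_n\circ S_n$ converges weakly to $u$, and $F(u_n)\to\barf(u)$. The first part, applied to this sequence, provides a minimizer.
\end{proof}

\noindent In the rest of the section $Z=\{a_1,\dots,a_q\}$, $d$ is a distance and $d_{ij}=d(a_i,a_j)$.

\begin{remark}\rm
On constants, $\barf$ is the isoperimetric profile of $P_d$. Suppose that the $a_i$ are affinely independent, that $d_{ij}=1$ for $i\neq j$, and that $u=\sum_iv_ia_i$ with constants $v_i>0$ of sum one. Milman and Neeman \cite{MN} proved that, for $m\ge q-1$, the least Gaussian interface area of a partition of $\R^m$ with volumes $v$ is that of the Voronoi cells of $q$ suitably placed equidistant points. This number $I(v)$ is continuous in $v$ and independent of $m$. Using their partition in the variables $y$ gives $\barf(u)\le I(v)$. Lemma \ref{basic} (iii) gives the reverse inequality, because the volumes of the slices of a lifting converge to $v$ almost surely.
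\end{remark}

\noindent When the wells are aligned for $d$, the Ehrhard symmetrization still applies and one auxiliary variable is enough.

\begin{prop}\label{line}
Assume that $d_{ij}=|t_i-t_j|$ with $t_1<\dots<t_q$. Then
\[
\barf(u)=\inf\sum_{i=1}^{q-1}(t_{i+1}-t_i)\,\cB(v_i),
\]
where the infimum is taken over the functions $1\ge v_1\ge\dots\ge v_{q-1}\ge0$ such that $u=a_1+\sum_i(a_{i+1}-a_i)v_i$.
\end{prop}

\begin{proof}
Let $\alpha$ be the inverse of the Gaussian distribution function. We use two results of \cite{GN}: $\cB$ is the weak relaxation of $P_\gamma$ \cite[Th. 4.6]{GN}, and the set $A_v=\{y_1<\alpha(v(x))\}$ has perimeter $\cB(v)$ when $v$ is a cylindrical $BV$ function with values in $[0,1]$ \cite[Prop. 3.9]{GN}.

By the first one and Theorem \ref{relax}, $\cB(v)$ is the infimum of $P_\gamma(A)$ over the sets with $\E_y\chi_A=v$. Regarding $x_{m+1},x_{m+2},\dots$ as auxiliary variables, we get $\cB(\E_mv)\le\cB(v)$. By the second one and lower semicontinuity, $P_\gamma(A_v)\le\varliminf_m\cB(\E_mv)\le\cB(v)$ for every $v$.

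A map $w$ with values in $Z$ corresponds to the decreasing family of sets $A_i=\{w\in\{a_{i+1},\dots,a_q\}\}$. By \eqref{interface} and Lemma \ref{basic} (iii), $P_d(w)=\sum_i(t_{i+1}-t_i)P_\gamma(A_i)$. Choosing $v_i=\E_y\chi_{A_i}$ gives one inequality, and choosing $A_i=A_{v_i}$ gives the other.
\end{proof}

\noindent To treat the remaining distances we need a lower bound with its equality case. Let $Y$ be a copy of $X$. Divide $\R^2$ into the open unit squares $C$ of the integer grid, and attach to each of them a measure $\nu_C=\frac12(\delta_{b_C}+\delta_{b'_C})$, where $b_C,b'_C\in Z$ may coincide. For the open side $e$ between $C$ and $C'$, let $\kappa_e=\max_l|\int\phi_l\,d(\nu_C-\nu_{C'})|$ and $|e|_\gamma=\int_eg\,d\cH^1$. We set
\[
\cG=\sum_C\gamma(C)\,\frac{d(b_C,b'_C)}{\sqrt{2\pi}}+\sum_e\kappa_e|e|_\gamma<+\infty .
\]

\begin{lem}\label{squares}
Let $w:\R^2\times Y\to Z$ be such that $w(x,\cdot)$ has law $\nu_C$ for almost every $x\in C$. Then $P_d(w)\ge\cG$. If equality holds, then $w(x,y)=w_C(y)$ on each $C\times Y$, the level sets of $w_C$ are half-spaces when $b_C\ne b'_C$, and $\int d(w_C,w_{C'})\,d\gamma=\kappa_e$ for every side $e$.
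\end{lem}

\begin{proof}
Assume $P_d(w)<+\infty$, and for a Borel set $B\subset\R^2$ let
\[
\xi(B)=\int_Y\int_Bg\,d\mu_{w(\cdot,y)}\,d\gamma(y),\qquad\zeta(B)=\int_BP_d(w(x,\cdot))\,d\gamma(x).
\]
Suppose for a moment that $Y$ is finite dimensional, and let $(n_x,n_y)$ be the unit normal to the interfaces. By the slicing theory of $BV$ functions, $\xi(B)$ and $\zeta(B)$ are the integrals of $|n_x|$ and $|n_y|$ over $B\times Y$ with respect to $g\mu_w$. Hence
\begin{equation}\label{mink}
P_d(w)\ge\sum_C\sqrt{\xi(C)^2+\zeta(C)^2}+\sum_e\xi(e).
\end{equation}
In general, we apply this to finite dimensional slices, integrate over the frozen variables using the convexity of the Euclidean norm, and obtain \eqref{mink} from Lemma \ref{basic} (iii).

A set of measure $1/2$ has perimeter at least $1/\sqrt{2\pi}$, with equality only for half-spaces (see \cite[Prop. 3.4]{GN}). Thus $\zeta(C)\ge\gamma(C)d(b_C,b'_C)/\sqrt{2\pi}$. The function $x\mapsto\int\phi_l(w(x,y))\,d\gamma(y)$ equals $\int\phi_l\,d\nu_C$ on $C$, and its variation measure multiplied by $g$ is at most $\xi$. Thus $\xi(e)\ge\kappa_e|e|_\gamma$, and $P_d(w)\ge\cG$.

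If equality holds, all these bounds are equalities and $\xi(C)=0$. The latter means that $w$ does not depend on $x$ in $C$. Then $\xi(e)=|e|_\gamma\int d(w_C,w_{C'})\,d\gamma$, and the conclusion follows.
\end{proof}

\noindent We say that $\barf$ is {\em local} if
\begin{equation}\label{additive}
\barf(u)+\barf(u+\varphi_1+\varphi_2)=\barf(u+\varphi_1)+\barf(u+\varphi_2)
\end{equation}
whenever $u,\varphi_1,\varphi_2$ are $C^\infty_b$ maps of finitely many coordinates and $\varphi_1,\varphi_2$ have disjoint supports. Every functional $\int f(x,u,\nabla u)\,d\gamma$ with $f\ge0$ has this property.

\begin{thm}\label{local}
Let $a_1,\dots,a_q$ be affinely independent. If $(Z,d)$ is isometric to a subset of $\R$, then $\barf$ is an integral functional. Otherwise $\barf$ is not local.
\end{thm}

\begin{proof}
In the first case, the $v_i$ in Proposition \ref{line} are determined by $u$ and are affine functions of it, which proves the claim. We now assume that $(Z,d)$ does not embed in $\R$. The idea is to build a closed chain of two-phase mixtures, around which an optimal half-space would come back reversed.

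\smallskip
\noindent{\it Step 1.} Consider ordered pairs of distinct wells. We say that $(b,b')$ and $(b,c')$ are linked if
\begin{equation}\label{link}
d(b',c')<d(b',b)+d(b,c'),
\end{equation}
and in this case we also say that $(b',b)$ and $(c',b)$ are linked. Every pair is linked to itself.

Number the wells so that $d_{12}$ is the diameter of $Z$. Since $d(a_1,\cdot)$ is not an isometry, there are $i\ne j$, both different from $1$, with $d_{ij}>|d_{1i}-d_{1j}|$. Then consecutive pairs in the list
\[
(a_j,a_i),\quad(a_1,a_i),\quad(a_1,a_2),\quad(a_1,a_j),\quad(a_i,a_j)
\]
are linked. The first and last links come from the choice of $i,j$, and the other two from the maximality of $d_{12}$. By repeating some pairs we obtain a linked chain $(b_s,b'_s)$, $1\le s\le9$, with $(b_9,b'_9)=(b'_1,b_1)$.

\smallskip
\noindent{\it Step 2.} Let $C_1,\dots,C_8$ be the squares surrounding a fixed square, in cyclic order, and let $C_9=C_1$. Define $u^0(x_1,x_2)$ to be $(b_s+b'_s)/2$ on $C_s$ and $a_1$ elsewhere. Let $u^1$, $u^2$ and $u^3$ be obtained from $u^0$ by changing its value to $a_1$ on $C_2$, on $C_6$, and on both, respectively. We collect in $Y$ all the variables of $X\times X$ other than $x_1,x_2$. By affine independence, every lifting of $u^r$ satisfies the hypothesis of Lemma \ref{squares}, with measures $\nu_C$ determined by $u^r$. We get lower bounds $\barf(u^r)\ge\cG^r$. As $C_2$ and $C_6$ are not adjacent,
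\begin{equation}\label{Gadd}
\cG^0+\cG^3=\cG^1+\cG^2 .
\end{equation}

Let $e$ separate two squares carrying linked pairs $(b,b')$ and $(b,c')$, so that $\kappa_e=d(b',c')/2$. If $w_C,w_{C'}$ have the prescribed laws and $\theta=\gamma(\{w_C=b,\ w_{C'}=c'\})$, then
\[
\int d(w_C,w_{C'})\,d\gamma=\kappa_e+\theta\,\big(d(b',b)+d(b,c')-d(b',c')\big).
\]
By \eqref{link}, this equals $\kappa_e$ only if $\{w_C=b\}=\{w_{C'}=b\}$. Hence, for a lifting of $u^0$ with $P_d(w)=\cG^0$, the set $\{w_{C_s}=b_s\}$ would be the same for $s=1,\dots,9$. This is impossible, since the first and the last of these sets are complementary. The infimum being attained, we conclude that
\begin{equation}\label{strict}
\barf(u^0)>\cG^0 .
\end{equation}

For $u^1$ and $u^2$ the ring is cut at $C_{s_0}$, with $s_0=2$ or $6$. For $s<s_0$ we put on $C_s$ the value $b_s$ where $y_1<0$ and the value $b'_s$ where $y_1>0$. For $s_0<s\le8$ we do the opposite, and elsewhere we put $a_1$. Each side then costs exactly $\kappa_e|e|_\gamma$; for a side of a square with constant value $a_1$, this is seen by taking $l=1$ in the definition of $\kappa_e$. We obtain liftings $w^r$ of $u^r$ with $P_d(w^r)=\cG^r$, for $r=1,2$.

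\smallskip
\noindent{\it Step 3.} It remains to smooth the example. Let $\tau=(\tanh y_2,\tanh y_3)$, whose law has a smooth compactly supported density, and let $u^r_\delta(x)=\int u^r(x+\delta\tau)\,d\gamma(y)$ for $x\in\R^2$. These maps are smooth and converge to $u^r$ as $\delta\to0$. By lower semicontinuity and \eqref{strict},
\[
\varliminf_{\delta\to0}\big(\barf(u^0_\delta)+\barf(u^3_\delta)\big)>\cG^0+\cG^3 .
\]
For $r=1,2$, the map $w^r(x+\delta\tau,y_1)$ is a lifting of $u^r_\delta$. The change of variables $(x,y)\mapsto(x+\delta\tau,y)$ is $(1+\delta)$-bi-Lipschitz in $\R^5$. It modifies $g$ by a factor $1+O(\delta)$ on the interfaces, where $x$ is bounded. Therefore $\barf(u^r_\delta)\le\cG^r+O(\delta)$. In view of \eqref{Gadd}, identity \eqref{additive} fails for $u=u^0_\delta$ and $\varphi_r=u^r_\delta-u^0_\delta$ when $\delta$ is small.
\end{proof}

\begin{remark}\label{infinite}\rm
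The second factor in \eqref{limit} cannot be replaced by a finite dimensional space. Take four affinely independent wells $a_{st}$, $s,t\in\{0,1\}$, with $d(a_{st},a_{s't'})=|s-s'|+|t-t'|$. A map with values in $Z$ is then a pair of sets $(A,B)$, with weighted perimeter $P_\gamma(A)+P_\gamma(B)$. Let $u$ be the average in $y$ of the map given by
\[
A_0=\bigcup_{i\ge1}\{2i<x_1<2i+1,\ y_i>0\},\qquad B_0=\bigcup_{j\ge1}\{2j<x_2<2j+1,\ y_j>0\}.
\]
By subadditivity of the perimeter, both sets attain the bound of Lemma \ref{squares} for two phases. The same is then true for every minimal lifting $(A,B)$ of $u$. So $A$ is a fixed half-space through the origin over the $i$-th vertical strip, with inner unit normal $h_i$, and $B$ is one over the $j$-th horizontal strip, with inner unit normal $h'_j$. These normals have no component in $x$, since the averages in $y$ are constant there. Over the crossing of the two strips, $u$ prescribes that $A\cap B$ has measure $1/2$ if $i=j$ and $1/4$ otherwise. Hence $h'_i=h_i$, and $(h_i)$ is an infinite orthonormal family.
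\end{remark}

\section{$\Gamma$-limit for the vectorial Modica-Mortola functional}\label{secgamma}

From now on $W:\R^k\to[0,+\infty)$ is continuous, $Z=\{W=0\}$ is compact and nonempty, and $d$ is given by \eqref{dist}. We define $F_\eps$ by \eqref{Feps} on $H^1_\gamma(X,\R^k)$, with the Hilbert-Schmidt norm of the gradient, and by $+\infty$ on the rest of $L^2_\gamma(X,\R^k)$. We first discuss the Sard condition.

\begin{lem}\label{sard}
Condition \eqref{S} holds if $Z$ is at most countable, if $k=1$, or if $W\in C^\infty(\R^k)$.
\end{lem}

\begin{proof}
The first case is trivial. If $k=1$, then $d(a,b)=|\Theta(a)-\Theta(b)|$ with $\Theta'=\sqrt{2W}$, and $\Theta(Z)$ has measure at most $\int_Z\Theta'=0$.

Let $W$ be smooth. We follow the proof of Sard's theorem and show, by induction on $m$, that $Z\cap M$ has zero length for $d$ for every smooth $m$-dimensional submanifold $M\subset\R^k$. This is clear for $m=0$. For $m\ge1$ we work in a chart of $M$. The points of $Z$ where some derivative of $W|_M$ of order less than $2m$ is nonzero lie in finitely many hypersurfaces $\{\partial^\beta W=0,\ \nabla\partial^\beta W\ne0\}$ of $M$, to which the inductive hypothesis applies. At the other points $z\in Z\cap M$ we have $W(z')\le C|z-z'|^{2m}$ for $z'\in M$, hence $d(z,z')\le C|z-z'|^{m+1}$, locally uniformly. Locally, these points are thus covered by $O(r^{-m})$ sets of $d$-diameter $O(r^{m+1})$. This proves the claim, and the case $M=\R^k$ gives \eqref{S}.
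\end{proof}

\noindent The upper bound is built in finite dimensions, along the lines of \cite{baldo,ambrosio}. We give a proof under our hypothesis. We call $w:\R^m\to Z$ polyhedral if it is constant on each of finitely many polytopes and on the complement of their union.

\begin{lem}\label{poly}
Assume \eqref{S}, let $m\ge2$, and let $w:\R^m\to Z$ satisfy $P_d(w)<+\infty$. Then there are polyhedral maps $w_n\to w$ in $L^2_\gamma$ with $\varlimsup_nP_d(w_n)\le P_d(w)$.
\end{lem}

\begin{proof}
Replacing $w$ by a constant outside a ball $B_R$ increases $P_d$ by at most $CP_\gamma(B_R)$, which tends to zero. We may thus assume that $w$ is constant outside a ball, so that $\mu=\mu_w$ is finite. We first approximate $w$ with the loss of a constant factor, and then correct the approximation where $\mu$ is concentrated.

\smallskip
\noindent{\it Step 1.} Consider a grid of side $h$. By Markov's inequality, each of its cubes $Q$ contains a point $x_Q$ such that
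\[
\int_Q\rho(w(x),w(x_Q))\,dx\le\frac3{h^m}\int_Q\int_Q\rho(w(x),w(x'))\,dx\,dx'
\]
both for $\rho=d$ and for the Euclidean distance. Let $w_h=w(x_Q)$ on $Q$. Then $w_h$ is polyhedral and $\|w_h-w\|_{L^1(\R^m)}\to0$. If $Q,Q'$ share a face and $R$ is the interior of their union, then
\[
h^{m-1}d(w(x_Q),w(x_{Q'}))\le\frac C{h^{m+1}}\int_R\int_Rd(w(x),w(x'))\,dx\,dx'\le C\mu(R).
\]
The last step is the Poincar\'e inequality for $(\phi_l(w))_{l\le N}$ with the maximum norm, whose constant does not depend on $N$. Consequently
\begin{equation}\label{rough}
\varlimsup_{h\to0}\mu_{w_h}(K)\le C\mu(K)\qquad\text{for every closed set }K .
\end{equation}
We restrict $h$ to a sequence for which $\sum_h\|w_h-w\|_{L^1(\R^m)}<+\infty$.

\smallskip
\noindent{\it Step 2.} The function $f^l=\phi_l(w)$ takes values in the compact negligible set $\phi_l(Z)$. For $t$ outside this set, no point of $\partial^*\{f^l>t\}$ is a point of approximate continuity of $f^l$. By the coarea formula and the Federer-Vol'pert theorem \cite[Th. 3.78]{AFP}, $|Df^l|$ is concentrated on the jump set of $f^l$, which is countably rectifiable, and it vanishes on $\cH^{m-1}$-null sets. The normals to two rectifiable sets agree, up to sign, almost everywhere on their intersection. So, for $\mu$-almost every $x$, there is a hyperplane through $x$ on both sides of which all the $f^l$ have approximate limits, and the two limits differ for some $l$.

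By compactness of $Z$, these limits are $\phi_l(z^\pm)$ for some $z^\pm\in Z$ independent of $l$, with $d(z^+,z^-)>0$. Let $w^x$ be equal to $z^\pm$ on the two half-spaces, and let $Q_r=x+[-r,r]^m$. Since $\max_{l\le N}|\phi_l(a)-\phi_l(b)|$ converges to $d(a,b)$ uniformly on $Z\times Z$, we have
\begin{equation}\label{blowup}
\lim_{r\to0}r^{-m}\int_{Q_r}d(w,w^x)=0 .
\end{equation}
Moreover $\mu_{w^x}(Q_r)=c_xr^{m-1}$ with $c_x>0$, and the lower semicontinuity of the variation gives $\varliminf_{r\to0}r^{1-m}\mu(Q_r)\ge c_x$.

\smallskip
\noindent{\it Step 3.} Fix $\delta\in(0,1)$. By Step 2 and Fubini's theorem, $\mu$-almost every $x$ is the centre of arbitrarily small cubes $Q=Q_r$ such that $\mu(\partial Q)=0$, $w_h\to w$ in $L^1(\partial Q)$, no face of $Q$ lies in a hyperplane of the grids, and
\[
\mu_{w^x}(Q)\le(1+\delta)\mu(Q),\qquad |Q|+\int_{\partial Q}d(w,w^x)\,d\cH^{m-1}\le\delta\mu(Q).
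\]
By the Vitali-Besicovitch theorem we can select finitely many disjoint such cubes $Q^i$, with centres $x^i$ and diameters less than $\delta$, so that the complement $K$ of their interiors satisfies $\mu(K)\le\delta$. Let $\widetilde w_h$ be equal to $w^{x^i}$ on $Q^i$ and to $w_h$ elsewhere. This map is polyhedral. Using \eqref{interface}, \eqref{rough} and $g,|\nabla g|\le1$, we get
\begin{align*}
\varlimsup_{h\to0}P_d(\widetilde w_h)&\le\sum_i\Big((1+\delta)\max_{Q^i}g+\delta\Big)\mu(Q^i)+C\mu(K)\\
&\le P_d(w)+C\delta\,(1+\mu(\R^m)).
\end{align*}
Also $\varlimsup_h\|\widetilde w_h-w\|_{L^1(\R^m)}\le C\delta\mu(\R^m)$. As $\delta$ is arbitrary and $Z$ is bounded, the lemma follows.
\end{proof}

\begin{prop}\label{strong}
Assume \eqref{S}. For every $w:X\to Z$ there are maps $u_\eps\to w$, strongly in $L^2_\gamma$, with $\varlimsup_{\eps\to0}F_\eps(u_\eps)\le P_d(w)$.
\end{prop}

\begin{proof}
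Let $F''$ be the $\Gamma$-upper limit of $F_\eps$ for the strong topology. We have to show that $F''(w)\le P_d(w)$, and we recall that $F''$ is strongly lower semicontinuous.

Let first $w$ be a polyhedral map on $\R^m$, with values $b_i$, and fix $\delta>0$. Take an almost optimal path from $b_i$ to $b_j$ in \eqref{dist} and run along it with speed $\sqrt{2W+\tau}$, where $\tau>0$ is small. This gives $T>0$ and Lipschitz curves $\eta_{ij}$, equal to $b_i$ for $t\le-T$ and to $b_j$ for $t\ge T$, such that
\[
\int_\R\Big(\frac12|\eta_{ij}'|^2+W(\eta_{ij})\Big)dt\le d(b_i,b_j)+\delta .
\]
Let $N_\eps$ be the $M\eps$-neighbourhood of the $(m-2)$-dimensional faces of the partition. Outside $N_\eps$ we set $u_\eps=\eta_{ij}(s/\eps)$ at signed distance $s\in[-T\eps,T\eps]$ from a face separating $b_i$ and $b_j$, and $u_\eps=w$ at the other points. For $M$ large, depending on $T$ and on the angles between the faces, $u_\eps$ is well defined, bounded and $C/\eps$-Lipschitz. We extend it to $N_\eps$ with bounds of the same order. Since $|N_\eps|=O(\eps^2)$, the energy in $N_\eps$ is $O(\eps)$. Integrating across the faces, we find $\varlimsup F_\eps(u_\eps)\le P_d(w)+C(w)\delta$. Thus $F''\le P_d$ on polyhedral maps and, by Lemma \ref{poly}, on all cylindrical maps with values in $Z$.

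Let now $w:X\to Z$ with $P_d(w)<+\infty$, and let $\delta_m=\|w-\E_mw\|_{L^2_\gamma}+1/m$. Regard each slice $w(\cdot,z)$ as a cylindrical map on $X$. The mean over $z$ of $\|w(\cdot,z)-w\|_{L^2_\gamma}^2$ is $2\|w-\E_mw\|^2_{L^2_\gamma}$. By Lemma \ref{basic} (iii) there exists $z_m$ such that
\[
P_d(w(\cdot,z_m))+\frac1{\delta_m}\|w(\cdot,z_m)-w\|^2_{L^2_\gamma}\le P_d(w)+2\delta_m .
\]
These slices converge to $w$, and we conclude by lower semicontinuity.
\end{proof}

\noindent We come to the main theorem.

\begin{thm}\label{main}
Let $W:\R^k\to[0,+\infty)$ be continuous, with compact nonempty zero set, and let $u\in L^2_\gamma(X,\R^k)$.
\begin{itemize}
\item[(i)] If $\eps_n\to0$ and $u_n\wto u$ in $L^2_\gamma$, then $\varliminf_nF_{\eps_n}(u_n)\ge\barf(u)$.
\item[(ii)] If \eqref{S} holds, there are $u_\eps\wto u$ in $L^2_\gamma$ with $\varlimsup_{\eps\to0}F_\eps(u_\eps)\le\barf(u)$.
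\end{itemize}
Thus, under \eqref{S}, the functionals $F_\eps$ sequentially $\Gamma$-converge to $\barf$ in the weak topology. This applies in particular if $W$ has finitely many zeros, if $W$ is smooth, or if $k=1$.
\end{thm}

\begin{proof}
We extend $\phi_l$ to $\R^k$ as $\min\{d(a_l,\cdot),D\}$, where $D$ is the $d$-diameter of $Z$. We claim that
\begin{equation}\label{young}
V(\phi(v))\le\int_X\sqrt{2W(v)}\,|\nabla v|\,d\gamma\le F_\eps(v)
\end{equation}
whenever $F_\eps(v)$ is finite. Indeed, almost every $m$-dimensional slice of $v$ is in $H^1_{loc}$, hence absolutely continuous on almost every line with a given direction. On such a line, \eqref{dist} bounds the increments of $\phi_l(v)$ by the integral of $\sqrt{2W(v)}\,|v'|$. Using a countable dense set of directions, we get $|D\phi_l(v)|\le\sqrt{2W(v)}\,|\nabla v|\,dx$ on the slice, for all $l$. Lemma \ref{basic} (iii) and Young's inequality then give \eqref{young}.

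To prove (i) we may assume that $F_{\eps_n}(u_n)$ converges to a finite limit. By \eqref{young} and Theorem \ref{compact}, a subsequence of $(x,u_n)$ converges in law to $(x,w)$, where $\E_yw=u$ and $V(\phi(w))\le\lim_nF_{\eps_n}(u_n)$. Along this subsequence,
\[
\int\min\{W(w),1\}\,d\gamma=\lim_n\int\min\{W(u_n),1\}\,d\gamma\le\lim_n\eps_nF_{\eps_n}(u_n)=0 .
\]
Hence $w$ takes values in $Z$ and is a lifting of $u$. We obtain
\[
\barf(u)\le P_d(w)=V(\phi(w))\le\lim_nF_{\eps_n}(u_n).
\]

To prove (ii) we may assume that $\barf(u)$ is finite. Let $w$ be a minimal lifting, given by Theorem \ref{relax}. Proposition \ref{strong}, applied on $X\times X$, provides $w_\eps\to w$ in $L^2_\gamma$ with $\varlimsup F_\eps(w_\eps)\le P_d(w)=\barf(u)$. Let $u_\eps=w_\eps\circ S_{n(\eps)}$, with $n(\eps)\to\infty$. Then $F_\eps(u_\eps)=F_\eps(w_\eps)$, and $u_\eps\wto u$ by \eqref{shuffle}.
\end{proof}

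\begin{remark}\rm
If $W(z)\ge c|z|^2$ for large $|z|$, the functionals $F_\eps$ are equicoercive in $L^2_\gamma$, and the sequential and topological $\Gamma$-limits agree \cite[Ch. 8]{DM}. For $k=1$ and $Z=\{0,1\}$, Theorem \ref{main} and Proposition \ref{line} give back \cite[Th. 5.3]{GN}.
\end{remark}

\begin{remark}\rm
Every finite metric space $(\sigma_{ij})$ arises from a potential with affinely independent wells, so that Theorem \ref{local} and Remark \ref{infinite} describe actual $\Gamma$-limits. Let $K\subset\R^q$ be the union of the arcs $\cos t\,e_i+\sin t\,e_j$, with $i\ne j$ and $0\le t\le\pi/2$. Let $\psi_l$ be smooth and equal to $|z|^{-2}\sum_j\sigma_{lj}z_j^2$ near the unit sphere, and define
\[
\sqrt{2W}=\max_l|\nabla\psi_l|+\dist(\cdot,K).
\]
On the arc from $e_i$ to $e_j$ the gradients $\nabla\psi_l$ are tangent to the arc, and $\sqrt{2W}=\sigma_{ij}\sin2t$. Hence $Z=\{e_1,\dots,e_q\}$ and $d(e_i,e_j)\le\sigma_{ij}$. Conversely, $d(e_i,e_j)\ge\psi_i(e_j)-\psi_i(e_i)=\sigma_{ij}$.
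\end{remark}

\begin{remark}\label{koch}\rm
Without \eqref{S}, statement (ii) can fail. We use a variant of Whitney's example \cite{whitney}. Let $\beta=\log4/\log3-1$, and let $K=c([0,1])$ be a bi-Lipschitz copy of the von Koch curve in the unit sphere of $\R^3$, parametrized so that $|c(s)-c(t)|^{1+\beta}$ is comparable to $|s-t|$. Let $W_0=\dist(\cdot,K)^{2\beta}$, with associated distance $d_0$. Using segments, we get $d_0(c(s),c(t))\le C|s-t|$. By Whitney's extension theorem, $c(s)\mapsto s$ extends to a $C^{1,\beta}$ function whose gradient vanishes on $K$, and is therefore bounded by $C\sqrt{W_0}$. So $|s-t|\le Cd_0(c(s),c(t))$, and $K$ has finite positive length $\ell$ for $d_0$.

Let $\eta:\R\to K$ be the arclength parametrization on $I=[0,\ell]$, extended by constants. On $\R^3\times\R^3$ take $W(z,z')=W_0(z)+W_0(z')$, and let $u(x)=(\eta(x_1),\eta(x_2))$. Then $|\partial_i\phi_l(u)|\le\chi_I(x_i)$ for $i=1,2$, so that
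\[
\barf(u)\le P_d(u)\le\int\sqrt{\chi_I(x_1)+\chi_I(x_2)}\,d\gamma<2\gamma(I).
\]
On the other hand, $F_\eps$ is the sum of the energies of the two components for the potential $W_0$. As $K$ lies on a sphere, the only lifting of $\eta(x_i)$ is $\eta(x_i)$ itself, whose weighted perimeter is $\gamma(I)$. Applying (i) to each component, we find $\varliminf F_\eps(u_\eps)\ge2\gamma(I)$ whenever $u_\eps\wto u$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ambrosio} {\sc L.~Ambrosio}, {\em Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 17(3):439-478, 1990.
\bibitem{AFP} {\sc L.~Ambrosio, N.~Fusco and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AMMP} {\sc L.~Ambrosio, S.~Maniglia, M.~Miranda Jr. and D.~Pallara}, {\em BV functions in abstract Wiener spaces}, J. Funct. Anal. 258(3):785-813, 2010.
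\bibitem{assaad} {\sc O.J.~Assaad}, {\em Weak limits of multiple Wiener integrals: representation, extraction, and realization}, arXiv:2608.12492, 2026.
\bibitem{baldo} {\sc S.~Baldo}, {\em Minimal interface criterion for phase transitions in mixtures of Cahn-Hilliard fluids}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7(2):67-90, 1990.
\bibitem{bobkov} {\sc S.G.~Bobkov}, {\em An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25(1):206-214, 1997.
\bibitem{boga} {\sc V.I.~Bogachev}, {\em Gaussian measures}, AMS, Providence, 1998.
\bibitem{CCLP} {\sc A.~Carbotti, S.~Cito, D.A.~La Manna and D.~Pallara}, {\em Gamma-convergence of fractional Gaussian perimeter}, arXiv:2103.16598, 2021.
\bibitem{CGN} {\sc A.~Chambolle, M.~Goldman and M.~Novaga}, {\em Representation, relaxation and convexity for variational problems in Wiener spaces}, arXiv:1109.6094, 2011.
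\bibitem{DM} {\sc G.~Dal Maso}, {\em An introduction to $\Gamma$-convergence}, Birkh\"auser, Boston, 1993.
\bibitem{DS} {\sc A.~De and R.~Servedio}, {\em Efficient deterministic approximate counting for low-degree polynomial threshold functions}, Proceedings of STOC, 2014.
\bibitem{DL} {\sc A.~De Rosa and D.A.~La Manna}, {\em A nonlocal approximation of the Gaussian perimeter: Gamma convergence and isoperimetric properties}, arXiv:2011.07544, 2020.
\bibitem{FT} {\sc I.~Fonseca and L.~Tartar}, {\em The gradient theory of phase transitions for systems with two potential wells}, Proc. Roy. Soc. Edinburgh Sect. A 111:89-102, 1989.
\bibitem{GN} {\sc M.~Goldman and M.~Novaga}, {\em Approximation and relaxation of perimeter in the Wiener space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29(4):525-544, 2012. Statements are numbered as in arXiv:1107.3325.
\bibitem{HMP} {\sc R.~Herry, D.~Malicet and G.~Poly}, {\em Limit distributions for polynomials with independent and identically distributed entries}, arXiv:2412.06749, 2024.
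\bibitem{jones} {\sc C.~Jones}, {\em Regularity lemma for Gaussian polynomials}, arXiv:2610.16180, 2026.
\bibitem{kallenberg} {\sc O.~Kallenberg}, {\em Foundations of modern probability}, 2nd ed., Springer, 2002.
\bibitem{kane} {\sc D.~Kane}, {\em A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions}, Ann. Probab. 45(3), 2017.
\bibitem{MN} {\sc E.~Milman and J.~Neeman}, {\em The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. 195(1):89-206, 2022.
\bibitem{MNP} {\sc M.~Miranda Jr., M.~Novaga and D.~Pallara}, {\em An introduction to $BV$ functions in Wiener spaces}, arXiv:1212.5926, 2012.
\bibitem{modica} {\sc L.~Modica}, {\em The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rat. Mech. Anal. 98:123-142, 1987.
\bibitem{MM} {\sc L.~Modica and S.~Mortola}, {\em Un esempio di $\Gamma^-$-convergenza}, Boll. Unione Mat. Ital. 14(5):285-299, 1977.
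\bibitem{nualart} {\sc D.~Nualart}, {\em The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.
\bibitem{whitney} {\sc H.~Whitney}, {\em A function not constant on a connected set of critical points}, Duke Math. J. 1(4):514-517, 1935.
\end{thebibliography}
\end{document}
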